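# Island-Free Chaotic Mixing in an Electro-osmotic Flow by Exact Tuning of Key Periodic Pathlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-periodic stirring of a viscous fluid usually leaves unmixed islands, and a simulation cannot exclude the small ones. We prove that all of them can be removed in the electro-osmotic channel studied numerically by Chabreyrie, Chandre, Singh and Aubry. The square-wave electrode pattern is kept, and only the waveform of the uniform slip is changed. For every sufficiently long period, there is a smooth waveform whose Poincaré map is Bernoulli on the whole cell and has a positive Lyapunov exponent almost everywhere. For smooth patterns, the waveform can be a trigonometric polynomial of zero mean, and the result extends to the Navier–Stokes equations at small Reynolds number. The strategy is to steer the flow close to a reference map and then make the monodromy matrices of six key periodic pathlines exactly equal to the identity.

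## I. INTRODUCTION

Reagents in a microchannel must be brought into contact without turbulence. The usual remedy is chaotic advection [1], obtained by forcing a planar Stokes flow periodically in time. The chaotic region then tends to coexist with regular islands, whose contents never mix with the rest of the fluid.

Chabreyrie, Chandre, Singh and Aubry [2] added a uniform slip $\epsilon\cos\omega t$ to the electro-osmotic rolls of Qian and Bau [3]. They observed numerically that mixing is complete or almost complete when the two pathlines at the roll centers become hyperbolic. As they point out, small islands may survive. The horseshoe that they exhibit does not imply chaos on a set of positive area.

Rigorous results on mixing concern other settings.

- Bernoulli maps of surfaces [4], linked twist maps [5] and periodic exponential mixers [6,7] are prescribed kinematically. So is MacKay's steady Bernoulli flow in a three-dimensional container, for which the question of how to drive it was left open [8].
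- Exponential mixing is known for Navier–Stokes flows under a random body force [9].
- Control theory gives approximate results in finite time. These include the transport of fluid regions by Stokes flows [10], the approximation of diffeomorphisms of a torus [11], and mixing to a prescribed tolerance by switching between two fields [12]. They do not provide a fixed periodic mixer.

To our knowledge, no time-periodic planar Stokes flow driven only by its walls has been shown to be ergodic.

In this paper, we prove the much stronger Bernoulli property for the device of Ref. [2], with a single scalar input. Approximating a chaotic map is not enough, because an arbitrarily small error can create an island. We therefore approximate a map whose chaos survives every small perturbation that satisfies finitely many equations, and we solve those equations exactly.

Several ingredients are borrowed. Slowing a map near its singular points is due to Katok and to Gerber and Katok [4,13]. Stability under finitely many conditions is due to Gerber [14], and its treatment by quadratic forms to Lewowicz and Lima de Sá [15]. The robustness of a blown-up singular point was used by Berger and Turaev [16]. Our ergodicity argument follows Katok and Burns [17]. The new step is to realize such dynamics by a Stokes flow, in spite of the symmetry of the device and the jumps of the slip.

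Section II presents the model and the results. Section III constructs the reference map and gives a criterion for complete mixing. Section IV produces a waveform that meets the criterion.

## II. PHYSICAL MODEL

### A. Assumptions

Lengths are scaled by the half-height of the channel. As in Ref. [2], positions are taken modulo one cell,
$$M=(\mathbb R/4\mathbb Z)\times[-1,1].$$
The flow is an incompressible Stokes flow with periodic pressure. The walls are impermeable and impose the slip
$$\dot x=\pm\sigma(x)+b(t)\qquad\text{at } y=\pm1, \tag{1}$$
where the waveform $b$ has period $T$.

Put $k_n=n\pi/2$ and $e_n=e^{ik_nx}$. We assume that the pattern $\sigma=\sum\sigma_ne_n$ has bounded variation and that
$$\sigma(x+2)=-\sigma(x),\qquad \sigma_1\sigma_3\ne0. \tag{2}$$
The square wave of Refs. [2,3], equal to $1$ on $(0,2)$ and to $-1$ on $(2,4)$, satisfies these assumptions. So does each of its Fourier truncations that retains the third harmonic.

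### B. Velocity field and dynamical system

Particles obey $\dot x=\partial_y\psi$, $\dot y=-\partial_x\psi$, with $\psi=\psi_0+b(t)y$. Writing $k=|k_n|$, separation of variables gives
$$\psi_0=-\sum_{n\text{ odd}}\frac{\sigma_nY_{|n|}(y)\,e_n}{k+\sinh k\cosh k}, \tag{3}$$
$$Y_{|n|}(y)=\sinh k\cosh ky-y\cosh k\sinh ky=(1-y^2)\int_0^k\cosh s\,\cosh sy\,ds. \tag{4}$$

The period map, or Poincaré map, is the time-$T$ map of this system. It preserves area and commutes with the glide reflection $G(x,y)=(x+2,-y)$. The quotient $M/G$ is a Möbius band.

The coordinate $\eta=\operatorname{artanh}y$ turns the open channel into a cylinder $\mathcal C=(\mathbb R/4\mathbb Z)\times\mathbb R$. We denote by $\|\cdot\|$ the uniform $C^2$ norm in $(x,\eta)$. A smooth vector field on $M$ tangent to the walls has bounded derivatives of all orders in these coordinates. So does $f-\mathrm{id}$ when $f$ is a smooth diffeomorphism of $M$ isotopic to the identity. For such fields and maps, convergence in $C^3(M)$ implies convergence in $\|\cdot\|$.

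The steady field $V_0=u_0\partial_x+w_0\partial_\eta$ of $\psi_0$ is smooth on $\mathcal C$, but it is singular at the wall points where $\sigma$ jumps. The following estimate involves no $x$-derivatives.

**Lemma 1.** *There is a function $m\ge1$ such that, for all $j\geq0$,*
$$|\partial_\eta^ju_0|\le C_j,\qquad |\partial_\eta^jw_0|\le C_jm,$$
$$\int_0^4m(x,\eta)\,dx\le C,\qquad m(x,\eta')\le e^{C|\eta-\eta'|}m(x,\eta).$$

*Proof.* By symmetry, take $d=1-y\in(0,1]$. Then
$$\frac{Y_{|n|}}{k+\sinh k\cosh k}=\frac{d\sinh k(2-d)+(2-d)\sinh kd}{2k+\sinh2k}.$$
The difference between this and $de^{-kd}$ vanishes at $d=0$ and is exponentially small in $k$ in every $C^j([0,1])$. Let $P(x,d)$ be the Poisson integral of $\sigma$. Up to terms that are smooth up to the wall,
$$u_0=P+d\,\partial_dP,\qquad w_0=\partial_xP/(2-d).$$
We have $\partial_\eta=-(2-d)\,d\,\partial_d$, and the kernel $\mathcal P=d/[\pi(x^2+d^2)]$ satisfies $|(d\partial_d)^j\mathcal P|\le C_j\mathcal P$. All four bounds follow if $m$ is one plus the Poisson integral of the measure $|\sigma'|$. ∎

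### C. Statement of the results

We call a period map $f$ *completely chaotic* if it has the following properties.

1. It is Bernoulli with respect to normalized area on the whole cell.
2. The Lyapunov exponent $\limsup_n n^{-1}\ln|Df^n(z)|$ is positive for almost every $z$.
3. It has six fixed points at which $Df$ is the identity, and every other periodic point in the open channel is hyperbolic.

By the first property, neither $f$ nor any of its powers has an invariant region of intermediate area. There are thus no islands of any size, and every square-integrable concentration converges weakly to its mean.

**Theorem 1.** *Let $\sigma$ satisfy the assumptions of Sec. II A. There is $T_0$ such that, for every $T\ge T_0$, some smooth positive $T$-periodic waveform $b$ makes the period map completely chaotic.*

**Theorem 2.** *Suppose also that $\sigma$ is smooth, and let $T\ge T_0$. There are $Re_0>0$ and $n_0$ with the following property. For each $Re\in[0,Re_0]$, there is a $T$-periodic trigonometric polynomial $b$, of zero mean and degree at most $n_0$, such that*
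$$Re\,(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)=\Delta\mathbf u-\nabla\mathsf p,\qquad \nabla\cdot\mathbf u=0,$$
*with the wall conditions of Sec. II A has a $T$-periodic solution whose period map is completely chaotic.*

## III. MIXING CHARACTERISTICS NEAR A REFERENCE MAP

### A. Reference case

We start from a result of Arnoux and Yoccoz [18] (see also Ref. [19]). The projective plane has a pseudo-Anosov homeomorphism with three one-pronged singularities and one three-pronged singularity.

Away from these four points there are flat charts $(p,q)$, whose transitions are translations and changes of sign. In these charts the map has derivative $\operatorname{diag}(\pm\lambda,\pm\lambda^{-1})$, with $\lambda>1$. The area and the quadratic forms
$$Q=dp^2-dq^2,\qquad |\cdot|_*^2=dp^2+dq^2$$
are therefore well defined.

Near a $j$-pronged point, write $p+iq=re^{i\varphi}$ with $\varphi\in\mathbb R/j\pi\mathbb Z$. After passing to a power, the map near each singularity is the time-one map of the Hamiltonian $(\ln\lambda)\,pq$.

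*The three-pronged point.* We replace it by a boundary circle, using the coordinates $(r^2/2,\varphi)$. Both the area and $pq=(r^2/2)\sin2\varphi$ are smooth up to this circle.

*The one-pronged points.* We use the area-preserving chart $\zeta=re^{2i\varphi}/\sqrt2$ and replace $pq$ by $H=\chi(r)pq$. The positive function $\chi$ equals $1$ outside a small disc. It is chosen so that $\beta=r\chi'/\chi$ satisfies
$$0\le\beta\le1,\qquad |r\beta'|\le\tfrac12,\qquad \beta=1\text{ near }r=0.$$
The new time-one map agrees with the old one outside a slightly larger disc. Near $\zeta=0$, $H$ is a multiple of the cubic polynomial $|\zeta|^2\operatorname{Im}\zeta$. The new map is therefore smooth there, and it fixes $0$ with identity derivative.

With $\varsigma=pq/r^2\in[-\frac12,\frac12]$, differentiation gives
$$H_{pq}=\chi\,[1+\beta+(\beta^2-2\beta+r\beta')\varsigma^2],\qquad \Delta H=\chi\,(\beta^2+4\beta+r\beta')\,\varsigma.$$
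Hence $H_{pq}-\frac12|\Delta H|\ge\chi(\frac34-\frac\beta2)\ge\chi/4$. A tangent vector $v=(v_p,v_q)$ carried by the flow $\dot p=H_q$, $\dot q=-H_p$ thus satisfies
$$\frac{d}{dt}Q(v)=2H_{pq}|v|_*^2+2\Delta H\,v_pv_q\ge\frac\chi2|v|_*^2. \tag{5}$$
During the time $\ln\lambda$, both $r$ and $|v|_*$ change by bounded factors. Where the map is unmodified, $Q$ increases by $(\lambda^2-1)v_p^2+(1-\lambda^{-2})v_q^2$.

We now have a smooth area-preserving diffeomorphism of a Möbius band. After scaling its area, Moser's theorem for densities on manifolds with boundary [20] identifies this band with $M/G$. The mapping class group of the Möbius band has order two [21], so the square of the map is isotopic to the identity. Moser's construction, applied with a parameter, makes the isotopy area preserving. We lift the isotopy to $M$.

The one-pronged points lift to a set $\Sigma$ of six points $z_i,Gz_i$, with $i=1,2,3$. The lifted forms have two properties.

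- **(Q1)** Near $\Sigma$, the coefficients of $Q$ and $|\cdot|_*^2$ in the chart $\zeta$ are homogeneous of degree zero and smooth for $\zeta\ne0$.
- **(Q2)** Away from $\Sigma$, the coefficients of $Q/(1-y^2)$ in $(x,\eta)$ have bounded $C^1$ norm, and $|\cdot|_*^2$ is comparable to $(1-y^2)(dx^2+d\eta^2)$.

For (Q2), note that near a wall each form is $r^2$ times a form in $d\ln r$ and $d\varphi$ with coefficients smooth in $\varphi$. Moreover, $r^2/(1-y^2)$ is smooth and positive up to the wall.

Let $\gamma(z)=\min(1,\operatorname{dist}(z,\Sigma))$. Call a smooth diffeomorphism $f$ of $M$ *admissible* if it is isotopic to the identity, fixes $\Sigma$ pointwise with identity derivative, and satisfies
$$Q(Df\,v)-Q(v)\ge c\,\gamma(z)\,|v|_*^2\qquad(z\in\mathcal C\setminus\Sigma) \tag{6}$$
for some $c>0$. Powers of admissible maps are admissible. By (5), the square $f_1$ of the end map of the lifted isotopy is admissible.

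### B. Slightly perturbed case

**Lemma 2.** *Let $f_0$ be admissible and let $\delta$ be sufficiently small. Let $f$ be a $C^2$ diffeomorphism of $\mathcal C$ with $\|f-f_0\|<\delta$ that fixes $\Sigma$ pointwise with identity derivative. Then $f$ satisfies (6) for some $c>0$.*

*Proof.* Put $h=f\circ f_0^{-1}$, so that $\|h-\mathrm{id}\|\le C\delta$. We claim that
$$|Q(Dh\,v)-Q(v)|\le C\delta\,\gamma(z)|v|_*^2. \tag{7}$$
Away from $\Sigma$, this follows from (Q2) and $|\partial_\eta\ln(1-y^2)|\le2$. Near $\Sigma$, Taylor's formula gives $|h(\zeta)-\zeta|\le C\delta|\zeta|^2$ and $|Dh-I|\le C\delta|\zeta|$. By (Q1), the coefficients of $Q$ are bounded and their gradients are $O(1/|\zeta|)$. This proves (7).

Since $\gamma\circ f_0\le C\gamma$ and $|Df_0v|_*\le C|v|_*$, applying (7) to $Df_0v$ gives (6) for $f$ with constant $c-C\delta$. ∎

Let $\mathfrak h$ be the space of smooth real functions on $M$ that vanish on both walls and satisfy $H\circ G=-H$. It is closed under Poisson brackets. Let $\mathcal G$ be the group of time-one maps of time-dependent Hamiltonians in $\mathfrak h$. The translations $R_\ell(x,y)=(x+\ell,y)$ normalize $\mathcal G$.

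**Lemma 3.** *The group $\mathcal G$ contains an admissible map $f_0$.*

*Proof.* An area-preserving isotopy commuting with $G$ has a Hamiltonian that is constant on each wall. After a constant is added, this Hamiltonian lies in $\mathbb Ry+\mathfrak h$. Thus $f_1\in R_\ell\,\mathcal G$ for some $\ell$.

Choose $H\in y+\mathfrak h$ constant near each point of $\Sigma$, and compose $f_1$ with its time-$t$ map. For small $t$ the result is admissible by Lemma 2, and it lies in $R_{\ell+t}\,\mathcal G$. Take $\ell+t$ rational and pass to a power for which the translation is trivial. ∎

We fix this $f_0$ from now on.

### C. Spreading of chaotic mixing over the whole cell

**Proposition 4.** *There is $\delta>0$ with the following property. Let $f$ be a $C^2$ diffeomorphism of $\mathcal C$ with $\|f-f_0\|<\delta$. Suppose that $f$ preserves a probability measure whose density with respect to $dx\,dy$ is continuous, positive and bounded. If within distance $\delta$ of each point of $\Sigma$ there is a fixed point with $Df=I$, then $f$ is completely chaotic for this measure.*

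*Proof.* Conjugate $f$ by a compactly supported diffeomorphism that is $O(\delta)$-close to the identity in $C^3$ and moves the six fixed points to $\Sigma$. Lemma 2 then gives (6) on the connected invariant set $U=\mathcal C\setminus\Sigma$.

*Step 1: hyperbolicity.* If $Q(v)>0$, then $Q(Df^nv)$ increases with $n$. At each visit to a given compact subset of $U$, it is multiplied by at least a fixed factor greater than one. Almost every point of that set returns with positive frequency, so $|Df^nv|$ grows exponentially along the returns. This proves property 2, in a form unaffected by smooth changes of coordinates on $\mathcal C$. The same argument for $f^{-1}$ and $-Q$ gives a negative exponent.

At a periodic point of $U$, an eigenvector with eigenvalue of modulus one would leave the Hermitian extension of $Q$ unchanged over one period. This contradicts (6) and proves property 3.

*Step 2: results from Pesin theory.* In the coordinates $(x,y)$, the first two derivatives of $f^{\pm1}$ are bounded by a negative power of the distance to the walls. The $d$-neighborhood of the walls has measure $O(d)$. The theory of Katok and Strelcyn [22, Parts I and II] therefore applies, with the walls as singular set. Since the exponents are nonzero, it gives the following facts (for the last one, see also Ref. [23]).

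- **(a)** Up to a null set, $U$ is a countable union of compact blocks, on each of which there are local stable and unstable $C^1$ curves of uniform size. The global stable curve $W^s(z)$ is an immersed line. Its points are forward asymptotic to $z$, and its tangent vectors contract to zero. The same holds for $W^u(z)$ in backward time.
- **(b)** These curves are absolutely continuous. A null set meets $W^u(z)$ in zero length for almost every $z$. The points whose stable curves cross a given $C^1$ curve transversally, within a given subset of zero length, form a null set.
- **(c)** If every power of $f$ is ergodic, then $f$ is Bernoulli.

*Step 3: the curves are long.* Let $z$ return infinitely often to a block. Then $W^s(z)\subset U$. If $v\neq0$ is tangent to $W^s(z)$, the increasing sequence $Q(Df^nv)$ tends to zero along these returns. All its terms are therefore negative.

For either half $\Gamma$ of $W^s(z)$, put $\ell(\Gamma)=\int_\Gamma\sqrt{-Q}$. Suppose that this is finite. By (6), $\ell(f^n\Gamma)$ decreases with $n$. On a compact neighborhood of the block, stable tangent vectors satisfy
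$$\sqrt{-Q(v)}-\sqrt{-Q(Df\,v)}\ge c'|v|_*.$$
At each return, $f^n\Gamma$ contains an arc of fixed length in that neighborhood. Thus $\ell$ drops by a fixed amount infinitely often, which is impossible. Hence $\ell(\Gamma)=\infty$. The same reasoning applies to unstable curves, with $\sqrt Q$ in place of $\sqrt{-Q}$.

*Step 4: ergodicity.* Around any point of $U$, take a small square $D$ in a flat chart $(p,q)$. By (6) and Step 3, there is $\vartheta<1$ such that, within $D$, stable curves satisfy $|dp|\le\vartheta|dq|$ and unstable curves satisfy $|dq|\le\vartheta|dp|$. By Step 3, neither half of such a curve can stay in $D$.

Let $D'$ be a sufficiently small concentric square. For almost all $z,z'\in D'$, the curve $W^s(z)$ crosses $D$ from bottom to top, and $W^u(z')$ crosses it from side to side. The two curves therefore meet transversally.

Let $\phi$ be continuous on $M$, with forward and backward time averages $\phi^+$ and $\phi^-$. These agree almost everywhere, and they are constant on stable and unstable curves respectively. By (b), we can fix $z'\in D'$ such that $\phi^+=\phi^-(z')$ on $W^u(z')$ outside a set of zero length. By (b) again, the stable curve of almost every $z\in D'$ meets $W^u(z')$ outside that set.

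So $\phi^+$ is almost everywhere constant on $D'$, and hence on the connected set $U$. Thus $f$ is ergodic. Every power of $f$ satisfies (6) and is ergodic for the same reason. Property 1 follows from (c). ∎

## IV. CONTROLLING MIXING WITH THE WAVEFORM

### A. Motions generated by two harmonics

Let $\mathcal E\subset\mathfrak h$ be the four-dimensional space spanned by the real and imaginary parts of $Y_1e_1$ and $Y_3e_3$.

**Lemma 5.** *The Lie algebra generated by $\mathcal E$ is $C^\infty$-dense in $\mathfrak h$.*

*Proof.* Let $L_n$ be the set of functions $g(y)$ such that $ge_n$ lies in the closure of the complexified algebra. Call $L_n$ *full* if it contains every smooth function that vanishes at $\pm1$ and is even for odd $n$, or odd for even $n$. By Fourier expansion and complex conjugation, it suffices to show that $L_n$ is full for all $n\ge0$. The bracket is
$$\{ge_j,he_n\}=\tfrac{i\pi}2\,(jgh'-ng'h)\,e_{j+n}. \tag{8}$$

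Let $\mathcal A$ be the closed algebra of smooth even functions $a$ such that $aL_n\subset L_n$ for all $n\ne0$. By (8), $g\in L_0$ implies $g'\in\mathcal A$. For $a\in\mathcal A$ and $j=1,3$, the bracket of $aY_je_j$ with $Y_je_{-j}$ shows that $(aY_j^2)'\in L_0$. Therefore $\mathcal A$ contains
$$D_ja:=(aY_j^2)''\qquad\text{and}\qquad Y_j^2a'^2=\tfrac12\left[D_j(a^2)-2aD_ja+a^2D_j1\right]. \tag{9}$$

We also need the ratio $\rho=Y_3/Y_1>0$. The logarithmic derivative of the integral in (4) is the mean of $s\tanh sy$ over $s\in[0,k]$, with weight $\cosh s\cosh sy$. For $y>0$ this mean increases strictly with $k$. Hence $\rho'>0$ on $(0,1)$.

We now examine the real analytic members of $\mathcal A$, a class preserved by the operations (9).

*Derivatives.* The function $D_11$ has derivative $6Y_1'(1)Y_1''(1)\ne0$ at $y=1$, so it is not constant. At any $y_0\in[0,1)$, subtracting its value gives a member with a zero of finite order. The operator $D_1$ lowers the order of a multiple zero at $y_0$ by exactly two. We thus obtain a member $a$ with a zero of order one or two.

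At $y_0=0$ the order is two, by parity. If $y_0>0$ and the order is two, then $(Y_3^2-\rho(y_0)^2Y_1^2)a'^2$ has a zero of order three. Applying $D_1$ gives a simple zero.

*Separation of points.* Let $y_1\in(0,1)$, and choose $a$ with $a'(y_1)\ne0$. Suppose that $Y_1^2a'^2$ and $Y_3^2a'^2$ each take equal values at $y_1$ and $y_2\in[0,1]$. Then $y_2<1$ and $\rho(y_2)=\rho(y_1)$, so $y_2=y_1$. The endpoints $0$ and $1$ are separated by $(Y_1^4a'^2)''$, where $a$ has a double zero at $0$.

Smooth even functions are smooth functions of $y^2$ [24]. In this variable, we have shown that the real members of $\mathcal A$ separate points and have no common critical point on $[0,1]$. By Nachbin's theorem [25], a unital algebra with these properties is $C^\infty$-dense. So $\mathcal A$ contains every smooth even function.

It follows that $L_{\pm1}$ and $L_{\pm3}$ are full. So is $L_0$, which contains every $(aY_1^2)'$. Put $h=1-y^2$. Up to the factor $i\pi/2$,
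$$\{he_n,he_{\pm1}\}=-2(n\mp1)\,yh\,e_{n\pm1},\qquad \{he_1,yhe_n\}=[1+(2n-3)y^2]\,h\,e_{n+1}.$$
The first identity passes fullness from an odd $n\ge3$ to $n\pm1$. The second passes it from an even $n\ge2$ to $n+1$. Induction finishes the proof. ∎

Write $\exp H$ for the time-one map of $H$. A *word* is a finite composition of maps $\exp H$ with $H\in\mathcal E$. Words form a group.

Consider the $H\in\mathfrak h$ whose entire flow lies in the $C^\infty$ closure of this group. They form a closed set, which is a linear space by the Trotter product formula. This space is invariant under its own flows, so differentiation shows that it is closed under brackets. By Lemma 5 it equals $\mathfrak h$. Approximating a time-dependent Hamiltonian by piecewise constant ones, we conclude that $f_0$ is a $C^\infty$ limit of words.

### B. Tuning the key periodic pathlines

For $f$ near $f_0$, let $J(f)\in\mathbb R^{15}$ list the vectors $f(z_i)-z_i$ and the $(1,1)$, $(1,2)$ and $(2,1)$ entries of $Df(z_i)-I$, for $i=1,2,3$. If $f$ preserves area and commutes with $G$, then $J(f)=0$ means that $f$ fixes all of $\Sigma$ with identity derivative. Let $\delta$ be as in Proposition 4.

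**Lemma 6.** *There are a closed ball $B\subset\mathbb R^{15}$ and words $g_s$, $s\in B$, of fixed length and with factors continuous in $s$, such that:*

1. *$\|g_s-f_0\|\le\delta/2$ for all $s\in B$;*
2. *every continuous map $B\to\mathbb R^{15}$ that is uniformly close enough to $s\mapsto J(g_s)$ has a zero.*

*Proof.* Consider the functions $H\circ g$, where $H\in\mathcal E$ and $g$ is a word. Their closed span contains $\mathcal E$ and is invariant under brackets with $\mathcal E$. It therefore equals $\mathfrak h$.

The derivative of $J(\exp tH)$ at $t=0$ lists, up to sign, the first and second derivatives of $H$ at $z_1,z_2,z_3$. These can be prescribed freely for $H\in\mathfrak h$. We can thus choose $H_1,\dots,H_{15}$ of the form $H\circ g$ such that
$$h_s=\exp(s_1H_1)\circ\dots\circ\exp(s_{15}H_{15})$$
satisfies $J(h_s\circ f_0)=J(h_s)=Ls+O(|s|^2)$, with $L$ invertible. Each $h_s$ is a word, because $\exp(tH\circ g)=g^{-1}\circ\exp(tH)\circ g$.

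Choose $B$ centered at $0$ with small radius $r_B$. Then choose a word $g$ sufficiently close to $f_0$, and put $g_s=h_s\circ g$. This gives the first assertion, together with $|s-L^{-1}J(g_s)|\le r_B/2$ on $B$. If $\tilde J$ is continuous and close enough to $J(g_s)$, then $s\mapsto s-L^{-1}\tilde J(s)$ maps $B$ into itself. Brouwer's theorem gives a zero of $\tilde J$. ∎

### C. Existence of complete chaotic mixing

We now prove Theorem 1. A fast through-flow sweeps the fluid past the electrodes, and modulating its speed selects the harmonics that survive averaging. All estimates below are uniform in $s\in B$.

*Step 1: the waveform.* Running the factors of $g_s$ one after another makes it the time-one map of a Hamiltonian $\bar H_s(\tau,\cdot)\in\mathcal E$. We take $\bar H_s$ smooth in $\tau$, continuous in $s$, and supported in a fixed compact subinterval of $(0,1)$. Let $\bar F$ be its vector field in cylinder coordinates.

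Since $\sigma_1\sigma_3\ne0$, there is a real trigonometric polynomial $\alpha_s(\tau,\xi)$ in $\xi$, with harmonics $\pm1$ and $\pm3$, such that
$$\frac14\int_0^4[A+\alpha_s(\tau,\xi)]\,\psi_0(X+\xi,y)\,d\xi=\bar H_s(\tau,X,y). \tag{10}$$
This holds for every constant $A$, because $\psi_0$ has zero mean in $x$.

Put $T_0=2+\sup|\alpha_s|$ and fix $T\ge T_0$. For a large integer $N$, let $\varepsilon=1/(4N)$ and
$$a(\xi)=\varepsilon\,[A+\alpha_s(\varepsilon\xi,\xi)],\qquad0\le\xi\le4N.$$
Choose $A$ so that $\int_0^{4N}a=T$. Then $A=T+O(\varepsilon)$, and $a$ is positive. It is also constant near both endpoints, so its $4N$-periodic extension is smooth. Define the waveform by
$$t=\int_0^\xi a,\qquad b(t)=1/a(\xi). \tag{11}$$
It is smooth, positive and $T$-periodic.

With $\xi$ as time, particles follow the field $\partial_x+a(\xi)V_0$. Since $u_0$ is bounded, $x$ increases along every pathline. By Lemma 1, $\eta$ changes by $O(\varepsilon)$ across a cell, so no particle reaches a wall. The period map $f_s$ is therefore a smooth diffeomorphism of $\mathcal C$, and $J(f_s)$ is continuous in $s$.

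*Step 2: averaging.* To avoid differentiating $V_0$ in $x$, we use $\tau=\varepsilon x$ as time and $Z=(X,\eta)$, with $X=x-\xi$, as unknown. Then
$$\frac{dZ}{d\tau}=F(\tau,Z):=\frac{a(x-X)\,V_0(x,\eta)}{\varepsilon\,[1+a(x-X)u_0(x,\eta)]},\qquad x=\tau/\varepsilon.$$
Let $\Psi$ be the solution map from $\tau=0$ to $\tau=1$. We claim that
$$\Psi-g_s=O(\varepsilon)\quad\text{in } C^2(\{|X|\le5\}\times\mathbb R). \tag{12}$$

Fix an initial point $(X_0,\eta_0)$ in this strip, and let $\mathcal B$ be the ball about it of radius $1+\sup|\bar F|$. Lemma 1 gives
$$F=[T+\alpha_s(\tau,x-X)]\,V_0(x,\eta)+O\big(\varepsilon\,m(x,\eta_0)\big)\quad\text{in }C^3(\mathcal B),$$
and $\int_0^1|F|_{C^3(\mathcal B)}\,d\tau\le C$. The constants do not depend on the initial point.

By (10), the leading term has mean $\bar F$ over a cell when its slow argument $\tau$ is frozen. Each complete cell therefore contributes $O(\varepsilon^2)$ to
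$$\Phi(\tau,Z)=\int_0^\tau(F-\bar F)(\tau',Z)\,d\tau',$$
and the last, incomplete cell contributes $O(\varepsilon)$. Thus $\Phi=O(\varepsilon)$ in $C^3(\mathcal B)$.

Along a solution, $\frac d{d\tau}(Z-\Phi)=\bar F-D\Phi\,F$. If $\bar Z$ solves the averaged equation with the same initial point, then
$$Z-\bar Z=\Phi(\tau,Z)+\int_0^\tau[\bar F(Z)-\bar F(\bar Z)]\,d\tau'-\int_0^\tau (D\Phi\,F)(Z)\,d\tau'. \tag{13}$$
The first and last terms are $O(\varepsilon)$. Gronwall's inequality gives $Z-\bar Z=O(\varepsilon)$, and in particular $Z$ stays in $\mathcal B$.

Now differentiate (13) once and then twice with respect to the initial point. Both $|\Phi|_{C^2(\mathcal B)}$ and $\int_0^1|D\Phi\,F|_{C^2(\mathcal B)}\,d\tau$ are $O(\varepsilon)$, and $\bar F$ is bounded in $C^3$. At each order, Gronwall's inequality first bounds the derivative of $Z$ and then shows that it is within $O(\varepsilon)$ of that of $\bar Z$. This proves (12).

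*Step 3: return to the period map.* On any fixed bounded interval of $\xi$ about $0$ or $4N$, the flow is steady when $N$ is large, with field $\partial_x+\varepsilon AV_0$. Let $\kappa(X,\eta)$ be the position reached from $(0,\eta)$ after time $X$ under this steady field.

A particle located at $\kappa(X,\eta)$ when $\xi=0$ crosses $x=0$ at $\xi=-X$. If $\Psi(X,\eta)=(X_1,\eta_1)$, it crosses $x=4N$ at $\xi=4N-X_1$ and at height $\eta_1$. Therefore
$$f_s\circ\kappa=\kappa\circ\Psi\qquad(|X|\le5).$$

The steady stream function $y+\varepsilon A\psi_0$ increases strictly with $y$, so each streamline closes after one cell. Its period is
$$\Theta(\eta)=\int_0^4\frac{dx}{1+\varepsilon Au_0},$$
integrated along the streamline through $(0,\eta)$. That streamline solves $d\eta/dx=\varepsilon Aw_0/(1+\varepsilon Au_0)$. Lemma 1 and Gronwall's inequality then give $\Theta=4+O(\varepsilon)$ in every $C^j(\mathbb R)$.

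Put $S(\theta,\eta)=(\theta\,\Theta(\eta)/4,\eta)$. Then $K=\kappa\circ S$ is a smooth diffeomorphism of $\mathcal C$, and $K^{-1}f_sK=S^{-1}\Psi S$ for $0\le\theta\le4$. By (12),
$$\|K^{-1}f_sK-g_s\|=O(\varepsilon). \tag{14}$$
The conjugated map preserves the measure
$$K^*(dx\,dy)=\tfrac14\Theta(\eta)\,[1+\varepsilon Au_0(0,\eta)]\,d\theta\,dy,$$
whose density is smooth, positive and bounded.

*Step 4: exact tuning.* The field $V_0$ is smooth on $\mathcal C$, so $K\to\mathrm{id}$ with all derivatives on compact sets. By (14), $J(f_s)\to J(g_s)$ uniformly on $B$. For large $N$, Lemma 6 gives $s$ with $J(f_s)=0$.

For this $s$, the map $K^{-1}f_sK$ is within $\delta$ of $f_0$. It fixes the six points of $K^{-1}\Sigma$ with identity derivative, and these points lie within $\delta$ of $\Sigma$. By Proposition 4 it is completely chaotic, and hence so is $f_s$. ∎

### D. Zero-mean waveforms and inertia

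We finally prove Theorem 2. For smooth $\sigma$, the field $V_0$ has bounded derivatives of all orders on $\mathcal C$. Then $K\to\mathrm{id}$ uniformly with all derivatives, and (14) gives $\|f_s-g_s\|\to0$. We fix a large $N$ and make three modifications. Each is continuous in $s$ and changes $f_s$ arbitrarily little in $\|\cdot\|$, uniformly on $B$.

*Zero mean.* Let $\xi(t)=\int_0^tb$. The period map is $R_{\xi(T)}$ composed with the time-$T$ map of the field $V_0(X+\xi(t),\eta)$. Subtract from $b$ a smooth pulse of integral $4N$ and short duration. The mean of $b$ becomes zero, while $\xi$ modulo $4$ changes only during the pulse. The change in the period map tends to zero with the duration.

*Finitely many harmonics.* Replace the waveform by a Fejér mean of high degree $n_0$. This keeps the mean zero, and the approximation is uniform in $t$ and $s$.

*Inertia.* Let $\mathbf V$ be the resulting Stokes velocity. Write $\mathbf u=\mathbf V+\mathbf w$, with $\mathbf w=0$ on the walls. In terms of the Stokes operator $\mathcal S$ and the Leray projection $\Pi$,
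$$(Re\,\partial_t+\mathcal S)\mathbf w=-Re\,\Pi\,[\partial_t\mathbf V+(\mathbf V+\mathbf w)\cdot\nabla(\mathbf V+\mathbf w)]. \tag{15}$$
The operator $\mathcal S$ is self-adjoint and positive definite. Fourier expansion in time therefore shows that $(Re\,\partial_t+\mathcal S)^{-1}$ is bounded from $H^3_tL^2_x$ to $H^3_tH^2_x$ on $T$-periodic functions, uniformly in $Re$.

For small $Re$, the contraction principle gives a unique small solution of (15). It is $O(Re)$ in $H^3_tH^2_x$ and continuous in $s$. By uniqueness, it respects the symmetry $G$.

Move $Re\,\partial_t\mathbf w$ to the right side of (15). Elliptic regularity then gives $\mathbf w=O(Re)$ successively in $H^2_tH^3_x$, $H^2_tH^4_x$ and $H^1_tH^5_x\subset C^0_tC^3_x$. The period map thus tends to the Stokes period map in $\|\cdot\|$ as $Re\to0$. By interpolation, its value of $J$ is continuous in $s$.

The final maps preserve area and commute with $G$. Lemma 6 selects $s$ with $J=0$, and Proposition 4 applies. ∎

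## V. CONCLUSION

We have shown that the electro-osmotic device of Ref. [2] can mix its entire cell under one periodic input, with no island at any scale. For smooth electrode patterns, this remains true with a zero-mean input and weak inertia.

Proposition 4 also gives a rigorous form to the idea that a few periodic pathlines can govern global mixing. Near the reference map, it suffices that six key pathlines have identity monodromy. These pathlines have Greene residue zero, whereas the key pathlines of Ref. [2] are hyperbolic.

The results are existence theorems. The waveforms have large amplitude, depend on the exact tuning of fifteen parameters, and are not given numerically. We claim no mixing rate, and we do not decide whether a single sinusoid can remove every island.
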